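# MULTILOOP BERN–KOSOWER RULES FOR QED AND QCD

Claude

*Autonomous unpublished manuscript*

## Abstract

The Bern–Kosower rules obtain all the diagrams of a one-loop gluon amplitude by pinching a single function. We show that such rules hold to any number of loops, and we derive them from field theory. For each skeleton graph and any number of external gauge bosons, the function is given in closed form as a sum over chains of field strengths. In QED this extends Lam's string-like formula to all diagrams, with the integration by parts already carried out. In QCD the same function and its pinches reproduce every seagull and every tree of external gluons, at fixed Feynman parameters of the skeleton. For skeletons without derivative couplings, which include the one-loop determinants, we also prove that the pinch rule gives the same answer for every choice of integration by parts.

## 1. Introduction

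Much of the labour in a gauge-theory calculation comes from the many ways of attaching the external gauge bosons. They may meet an internal line singly, in pairs at a seagull, or at a derivative vertex. In QCD they may also combine first into trees of three- and four-gluon vertices.

At one loop, Bern and Kosower [1] found from string theory that all this is encoded in one function. One expands a master formula and integrates by parts until no second derivative of the Green function is left. The trees then follow from a substitution, the *pinch rule*. Strassler obtained the master formula in field theory [2], and Bern and Dunbar related the rules to Feynman diagrams in special gauges [3].

Lam [4] carried the master formula to any number of loops in QED. He regarded a diagram as an electric circuit and identified the Green function with its impedance. His formula applies to diagrams without external seagulls, provided no derivative coupling is adjacent to an external photon. The non-abelian case was left open.

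The abelian restrictions have since been lifted by worldline methods. Green functions are known on arbitrary graphs [5], and there are all-order formulas for scalar [6] and spinor [7] QED. The integration by parts is an algorithm [8], whose one-loop output has been worked out multiplicity by multiplicity [9]. For QCD there are two-loop worldline representations [10], two-loop string limits [11], and an all-order parametric form of the ordinary Feynman rules [12]. None of these gives a pinch rule for all loop orders. Even at one loop, recent work takes that rule from string theory [9, 13], and we know of no field-theory proof for an arbitrary number of gluons.

The purpose of this paper is to establish the pinch rule for any number of loops and gluons, with an explicit function to be pinched. The result is eq. (14), with the function given by (11) and (12). Masses, spins 0, ½ and 1, derivative couplings and non-planar graphs are all allowed.

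Several earlier ideas enter the derivation. Cheung and Mangan [14] observed that the Yang–Mills field strength obeys the equation of a gauged biadjoint scalar. Chains of field strengths with a reference order are known from expansions of tree amplitudes and currents [15], and Sec. 5 has a tree-level counterpart in the graph-based relations of [16]. The link between pinches and kinematic Jacobi identities is discussed in [9, 17]. Our identity (8) is a circuit version of the Bismut-type derivative formulas for heat kernels [18]. The new step is to show that each round of integration by parts produces a larger biadjoint multiplet, whose bracket is exactly the discontinuity of the integrand.

Sec. 2 sets up the circuit in a background field. QED is treated in Sec. 3 and QCD in Sec. 4. Sec. 5 deals with other integrations by parts, and Sec. 6 gives a two-loop example.

## 2. Feynman-parameter Representation in a Background Field

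We work in $d$ Euclidean dimensions and write plane waves as $e^{k\cdot x}$, so that $k$ is $i$ times the momentum. Put $D=\partial+A$ and $F_{\mu\nu}=[D_\mu,D_\nu]$. The external gauge bosons are called *legs*. Leg $j$ has polarization $\epsilon_j$, field strength $f_{j\mu\nu}=k_{j\mu}\epsilon_{j\nu}-k_{j\nu}\epsilon_{j\mu}$, and a generator $T_j$ that includes the coupling constant. With commuting parameters obeying $\eta_j^2=0$, the background is

$$A=\sum_{j=1}^n\eta_jT_j\,\epsilon_j\,e^{k_j\cdot x}+O(\eta^2).\tag{1}$$

In QED there are no higher terms, and the legs may be off shell.

In QCD we take $k_j^2=\epsilon_j\cdot k_j=0$ and require $D_\mu F_{\mu\nu}=0$. The higher terms are then the trees of external gluons [19]. We assume $k_I^2\ne0$ for each sum $k_I$ of two or more leg momenta. Any solution can then be brought to Lorenz gauge order by order, and is fixed there by the field equation. So (1) is unique up to a gauge transformation.

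The amplitude is the coefficient of $\eta_1\cdots\eta_n$ in the sum of connected diagrams of the quantum fields in this background, and background Feynman gauge may be used for them [20]. We call these diagrams *skeletons*. Their number does not depend on $n$. Their propagators are

$$\int_0^\infty d\alpha\;e^{-\alpha m^2}\,e^{\alpha(D^2+2\Sigma(F))},\tag{2}$$

where $\Sigma(f)$ is $0$ for scalars and ghosts, $\frac14f_{\mu\nu}\gamma_\mu\gamma_\nu$ for fermions, and $f$ for vectors. In each case $[\Sigma(f),\Sigma(g)]=\Sigma([f,g])$.

We count the Dirac numerator $m-\gamma\cdot D$ as part of a vertex. A vertex is then a sum of terms, each made of an invariant colour tensor, a constant spin tensor, and covariant derivatives on the ends of lines. By linearity we consider one term and write each derivative as $\epsilon_h\cdot D$. We call it a *coupling* $h$, located at the line end $z_h$. A momentum $p_v$ enters at each vertex $v$, with $\sum p_v+\sum k_j=0$. A one-loop determinant is a single line with both ends on one vertex and no couplings.

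Fix the parameters $\alpha_r$. Line $r$ is the interval $[0,\alpha_r]$, running from vertex $r^-$ to vertex $r^+$. If operators $O_i$ sit on it at $z_1<\dots<z_m$, it stands for

$$\langle x_{r^-}|\,e^{z_1D^2}O_1\,e^{(z_2-z_1)D^2}\cdots O_m\,e^{(\alpha_r-z_m)D^2}|x_{r^+}\rangle,\tag{3}$$

with its couplings acting at the ends.

A *weight* $w$ is $e^{\sum p_v\cdot x_v}$ times a polynomial in the vectors $u_r=(x_{r^+}-x_{r^-})/2\alpha_r$. To form $\langle w\,O_1(z_1)\cdots\rangle_A$, multiply $w$ by the kernels (3) of all the lines, contract with the colour tensors, and integrate over all $x_v$ but one. The coefficient of $\eta_1\cdots\eta_n$ is always understood. Its integrand is translation invariant and has Gaussian decay, so we may integrate by parts in any $x_v$.

Apart from mass and symmetry factors, the integrand of the skeleton is

$$W=\sum_m\frac1{m!}\int dz_1\cdots dz_m\,\big\langle R_0(2F,z_1;\dots;2F,z_m)\big\rangle_A.\tag{4}$$

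Each $z_i$ runs over the whole skeleton. The weight $R_0(X_1,z_1;\dots)$ is $e^{\sum p_v\cdot x_v}$ times the number obtained by inserting $\Sigma(X_i)$ at $z_i$ and contracting with the spin tensors. When an argument is a field, its colour matrix and $x$-dependence go into (3) as $O_i$.

Now regard the skeleton as a circuit of unit resistance per unit length. Let $Z(z,y)$ be $-\frac12$ times the resistance between $z$ and $y$. This is the zero-diagonal impedance of [4]. For an $\ell$-loop scalar diagram with momenta $q_a$ entering at points $z_a$, the Gaussian integration gives

$$(4\pi)^{-\ell d/2}\Delta^{-d/2}e^{P},\qquad P=\sum_{a,b}q_a\cdot q_b\,Z(z_a,z_b),\tag{5}$$

where $\Delta$ is the first Symanzik polynomial. Differentiating in the $p_v$ shows that a polynomial in the $u_r$ is replaced by its Gaussian average, with

$$\overline{u_r}=\frac1{\alpha_r}\sum_b\big[Z(r^+,z_b)-Z(r^-,z_b)\big]q_b,\qquad {\rm cov}(u_{r\mu},u_{s\nu})=\frac{\delta_{\mu\nu}}{2\alpha_r\alpha_s}\sum_{\sigma,\sigma'=\pm}\sigma\sigma'Z(r^\sigma,s^{\sigma'}).\tag{6}$$

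We need two properties of $\dot Z(z,y)=\partial_zZ(z,y)$. As a function of $y$ it is, up to a constant, the voltage of a unit dipole at $z$. It therefore rises by 1 at $y=z$ and is otherwise continuous, with a constant slope on each line, and these slopes form a conserved current. Also, on a single line $Z=-\frac12|z-y|+{\rm const}\,(z-y)^2$, so $\dot Z(z,z\pm0)=\pm\frac12$.

We shall use two kernels $\omega(z,y)$, each with an operator $U(z)$ acting on weights. For $z$ on line $r$ they are

$$\begin{aligned}
\omega&=\dot Z(z,y),& U(z)&=\sum_v\dot Z(z,v)\frac{\partial}{\partial x_v},\\
\omega&=\zeta(z,y)\equiv\theta(y-z)-\frac{y}{\alpha_r},\qquad& U(z)&=u_r-\frac1{2\alpha_r}\sum_{h\ {\rm on}\ r}\epsilon_h\,\iota_h .
\end{aligned}\tag{7}$$

Here $\zeta=0$ when $y$ is not on $r$, and $\iota_h$ is the instruction to delete the coupling $h$.

The basic relation removes a covariant derivative. For any adjoint fields $\phi_i$ inserted at points $z_i$,

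$$\begin{aligned}
\Big\langle w\,D_\mu(z)\prod_i\phi_i\Big\rangle={}&\Big\langle (U_\mu(z)w)\prod_i\phi_i\Big\rangle+\sum_i\omega(z,z_i)\Big\langle w\,(D_\mu\phi_i)\prod_{l\ne i}\phi_l\Big\rangle\\
&+\int dy\;\omega(z,y)\Big\langle w\,\{F_{\mu\nu},D_\nu\}(y)\prod_i\phi_i\Big\rangle .
\end{aligned}\tag{8}$$

It always holds for $\omega=\zeta$. It holds for $\omega=\dot Z$ when no couplings are present.

To prove it, note from (3) that $\partial_yO(y)=[D^2,O](y)$, and that

$$[D^2,x_\mu]=2D_\mu,\qquad[D^2,D_\mu]=-\{F_{\mu\nu},D_\nu\}.\tag{9}$$

Moving $D_\mu$ forward past $\phi_i$ changes the product by $-(D_\mu\phi_i)$. Thus $\partial_yD_\mu(y)=-\rho_\mu(y)$, where $\int\omega\rho_\mu$ is the sum of the last two terms of (8). Let $c_s$ be the slope of $\omega(z,\cdot)$ on line $s$. Integration by parts in $y$ gives

$$D_\mu(z)=\int dy\;\omega\,\rho_\mu+\sum_s\Big[\omega(z,y)D_\mu(y)-\tfrac12c_s\,x_\mu(y)\Big]_{y=0}^{y=\alpha_s}.\tag{10}$$

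For $\omega=\zeta$ the kernel vanishes at the ends and $c_r=-1/\alpha_r$. The bracket is $[x(\alpha_r)-x(0)]/2\alpha_r$. Commuting $x$ outward through the couplings gives the second $U$ of (7).

For $\omega=\dot Z$ the terms in $x$ cancel because $c_s$ is conserved. At each vertex the terms in $A$ cancel because the colour tensor is invariant. What remains is $-\dot Z(z,v)\,\partial/\partial x_v$ acting on the product of kernels, and integration by parts moves it onto $w$. This proves (8).

## 3. Scalar and Spinor QED

Make a list of the couplings, followed by the legs $1,\dots,n$. If several couplings share a line end, list the inner ones first. A *chain* is a sequence $c=(c_0,c_1,\dots,c_s)$ with $s\ge0$. Its head $c_0$ is a coupling or a leg. Its other members are distinct legs that come later in the list than the head, taken in any order.

A chain uses $\omega=\zeta$ if its head is a coupling, and $\omega=\dot Z$ if its head is a leg. With $\omega_{ij}=\omega(z_i,z_j)$, define

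$$C_c=\omega_{c_0c_1}\cdots\omega_{c_{s-1}c_s}\;\epsilon_{c_0}\cdot f_{c_1}\cdots f_{c_s}\cdot\Big[U(z_{c_s})+\sum_{j\in J_c}\omega_{c_sj}\,k_j\Big],\tag{11}$$

$$K=2^n\sum C_{c^{(q)}}\cdots C_{c^{(1)}}\;R_0(f_j,z_j:\ j\in S).\tag{12}$$

The notation means the following.

- The sum is over all ways of distributing the legs among a set $S$ and chains $c^{(1)},\dots,c^{(q)}$. The chains are numbered in the order of their heads.
- Each coupling either heads one chain or is deleted by the $\iota_h$ of one chain with an earlier head. All other terms containing $\iota_h$ are dropped.
- $J_c$ consists of the legs in $S$, in earlier chains, and in $c$ itself.
- $\omega_{jj}$ is the mean of its two limits. It multiplies $\epsilon_j\cdot k_j$ or $f_j\cdot k_j$, and so drops out on shell.

Let $N(z_1,\dots,z_n)$ be the average (6) of the polynomial $e^{-\sum p_v\cdot x_v}K$. Without couplings there is nothing to average, and $U(z)$ is simply $\sum_v\dot Z(z,v)p_v$. For scalar lines (12) then has one term for each permutation of the legs, the chains being its cycles.

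The string-like formula for QED is

$$W=(4\pi)^{-\ell d/2}\Delta^{-d/2}\int dz_1\cdots dz_n\;c(z)\,N(z)\,e^{P},\tag{13}$$

where $c(z)$ is the product of the charges $T_j$ of the lines on which the legs sit. It includes all seagull diagrams, although $N$ contains no delta function. There is no restriction on the positions of the couplings.

To demonstrate (13), apply (8) to the first coupling in (4). The last term of (8) contains a new $D$, to which we apply (8) again. Each repetition brings in a factor $F=O(\eta)$, so the process ends. It produces the chains headed by that coupling, each closed by $U$ or by a derivative of a field already inserted. The anticommutator accounts for the mean value $\omega_{jj}$. Treat the surviving couplings in the same way.

Next write $A=A'+a$, where $a$ is the wave of leg 1. The factor $\eta_1$ comes either from a field already inserted or from the kernels (3). In the second case Duhamel's formula gives the insertion $\int dz\,\{a_\mu,D_\mu\}(z)$ in the background $A'$. The seagulls are contained in this $D$. Iterating (8) gives the chains headed by leg 1, whose field strengths contain only later legs.

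Repeat this for legs $2,\dots,n$. The background is then zero, each leg has supplied a factor 2, and the accumulated weight is (12). Eqs. (5) and (6) give (13).

The Ward identity is easily seen. For $\epsilon_n=k_n$ we have $f_n=0$, so leg $n$ can only form the chain $(n)$. That chain stands for the insertion $[\partial^2,e^{k_n\cdot x}]$, a total derivative in $z_n$. Any leg may be listed last.

## 4. QCD

The function $N$ is a polynomial in the $z_j$ once the lines and the order of the legs are specified. It can jump when two legs pass each other. We define the *pinch* $[i,j]$ to be this jump: the limit with $i$ just before $j$, minus the limit with $j$ just before $i$.

More generally, a rooted binary tree with legs as leaves is a nested commutator, and hence a signed sum of words. To evaluate $N$ on a word, let its legs coalesce in the order written. A *forest* $t=\{t_1,\dots,t_m\}$ is a set of such trees containing each leg once. Linearity defines $N(t;z_1,\dots,z_m)$, with $t_a$ placed at $z_a$.

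Let $c(t;z)$ be the colour factor of the skeleton with the corresponding nested commutators of the $T_j$ inserted at these points. Exchanging two branches reverses the signs of both $c$ and $N$, so trees related in this way are counted once.

The multiloop pinch rule is

$$\boxed{\;W=(4\pi)^{-\ell d/2}\Delta^{-d/2}\sum_{t}\ \prod_{\nu}\frac{-1}{k_\nu^2}\int dz_1\cdots dz_m\;c(t;z)\,N(t;z)\,e^{P}\;}\tag{14}$$

Here $\nu$ runs over the branch points of the forest, $k_\nu$ is the total momentum of the legs that merge at $\nu$, and in $P$ the momentum of $t_a$ enters at $z_a$. The function $N$ is the one defined in Sec. 3.

On a circle $\dot Z=-\frac12\dot G_B$, where $G_B$ is the usual one-loop Green function. A polynomial of degree at most two in $\dot G_{Bij}$ jumps only through its linear term. Our pinch is therefore the substitution of [1].

We now prove (14). The plan is to repeat the steps of Sec. 3 while keeping track of the field equations obeyed by the inserted fields.

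**Choice of gauge.** Since $W$ is gauge invariant, we may build (1) one leg at a time. Put $A^{(n)}=0$ and $A^{(j-1)}=A^{(j)}+a$. Here $a$ is proportional to $\eta_j$, begins with the wave of leg $j$, and solves

$$D^2a_\mu+2[F_{\mu\nu},a_\nu]=0\tag{15}$$

in the background $A^{(j)}$. It exists and is unique because $k_I^2\ne0$.

Suppose $A^{(j)}$ solves the Yang–Mills equation. The divergence of (15) is then $D^2(D\cdot a)=0$, by (9). Since $D\cdot a$ has no term of first order in the $\eta$'s, it vanishes. Eq. (15) is thus the linearized Yang–Mills equation, and $A^{(j-1)}$ is again a solution because $\eta_j^2=0$. We take $A=A^{(0)}$.

**Multiplets and numerators.** Let $\mathfrak h$ be a vector space with an antisymmetric bracket. No Jacobi identity is needed. On the tensor product of the colour algebra with $\mathfrak h$, put $[\![T\otimes X,T'\otimes X']\!]=[T,T']\otimes[X,X']$. A *multiplet* is a field $\Phi=O(\eta)$ with values in this space that obeys

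$$D^2\Phi+\tfrac12[\![\Phi,\Phi]\!]=0.\tag{16}$$

A *numerator* is a family of weights $R(X_1,z_1;\dots;X_m,z_m)$, $m\ge0$, which is multilinear in the $X_i\in\mathfrak h$, symmetric in the pairs $(X_i,z_i)$, and polynomial in the $z_i$ for each ordering. It must also obey the jump condition

$$R(X_1,z-0;X_2,z+0;\dots)-R(X_2,z-0;X_1,z+0;\dots)=R([X_1,X_2],z;\dots).\tag{17}$$

We claim that after every step of Sec. 3,

$$W=\sum_m\frac1{m!}\int dz_1\cdots dz_m\,\big\langle R(\Phi,z_1;\dots;\Phi,z_m)\big\rangle\tag{18}$$

for some numerator $R$ and some multiplet $\Phi$ in the remaining background.

At the start, take $\mathfrak h$ to be the antisymmetric matrices, $\Phi=2F$ and $R=R_0$. The Bianchi identity and the field equation give $D^2F_{\mu\nu}+2[F_{\mu\rho},F_{\rho\nu}]=0$, which is (16) [14]. Eq. (17) holds because $\Sigma$ preserves commutators.

**Removing a leg.** Suppose the couplings and the legs before $j$ have been treated. Write the multiplet as $\Phi+\delta\Phi$, where $\delta\Phi$ is the part containing $\eta_j$. From now on $D$ and $F$ refer to $A^{(j)}$.

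The term of (18) containing $\eta_j$ has either one $\delta\Phi$ or one insertion $2a\cdot D$. Iterate (8) on the latter. No field is differentiated by its own $D$, because $D\cdot a=D_\nu F_{\mu\nu}=0$. The fields that appear are the components of

$$\Phi'=(\Psi,\ D_\mu\Psi,\ \delta\Phi),\qquad\Psi=(\Phi,\ 2a,\ 2F).\tag{19}$$

Accordingly let $\mathfrak h'$ consist of the elements $Y=(\psi,\psi_{;\mu},\delta X)$. Here $\psi=(X,e,f)$ is made of an element of $\mathfrak h$, a row vector and an antisymmetric matrix. Each $\psi_{;\mu}$ is an independent triple of the same kind, and $\delta X\in\mathfrak h$. The result of the iteration has the form (18), with $\Phi'$ and

$$\begin{aligned}
R'(Y_1,z_1;\dots)={}&\sum_iR(X_1,z_1;\dots;\delta X_i,z_i;\dots)\\
&+\sum_{c}\omega_{c_0c_1}\cdots\omega_{c_{s-1}c_s}\Big[U_\mu(z_{c_s})+\sum_{i\ne c_s}\omega_{c_si}\nabla^i_\mu\Big](e_{c_0}f_{c_1}\cdots f_{c_s})_\mu\,R(X_l,z_l:\ l\notin c).
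\end{aligned}\tag{20}$$

The second sum is over all non-empty sequences of distinct points, and $\nabla^i_\mu$ replaces $\psi_i$ by $\psi_{i;\mu}$. The factorials in (18) agree, since $M!/m!$ sequences leave $m$ of $M$ points unused.

Give $[Y_1,Y_2]$ the components

$$\begin{aligned}
\psi&=[\psi_1,\psi_2]\equiv\big([X_1,X_2],\ e_1f_2-e_2f_1,\ f_1f_2-f_2f_1\big),\\
\psi_{;\mu}&=[\psi_{1;\mu},\psi_2]+[\psi_1,\psi_{2;\mu}]+f_{1\mu\nu}\psi_{2;\nu}-f_{2\mu\nu}\psi_{1;\nu},\\
\delta X&=[\delta X_1,X_2]+[X_1,\delta X_2]+e_{1\mu}X_{2;\mu}-e_{2\mu}X_{1;\mu}.
\end{aligned}\tag{21}$$

We must show that this one bracket satisfies both (16) and (17).

The $\Psi$ component of (16) consists of the equations already known for $\Phi$, $a$ and $F$. Apply $D_\mu$ to it and use (9). Also take the $\eta_j$ part of the equation for the old multiplet. The two results are

$$\begin{aligned}
D^2D_\mu\Psi+[\![\Psi,D_\mu\Psi]\!]+2[F_{\mu\nu},D_\nu\Psi]&=0,\\
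D^2\delta\Phi+[\![\Phi,\delta\Phi]\!]+2[a_\mu,D_\mu\Phi]&=0.
\end{aligned}\tag{22}$$

These are the other two components of (16) for the bracket (21). Hence $\Phi'$ is a multiplet.

For (17), let points 1 and 2 collide in (20). Call a factor $\omega_{il}$ an arrow $i\to l$. It is *terminal* if it accompanies $\nabla^l$, and a *link* otherwise. An arrow $1\to2$ jumps by $+1$ and an arrow $2\to1$ by $-1$. All other arrows, and $U$, are continuous. Only four kinds of term need be considered.

(a) *Neither point is in the chain.* Only $R$ jumps. By (17) for $R$, this gives all the terms of (21) that contain the bracket of $\mathfrak h$.

(b) *The points are joined by a link only.* For $1\to2$ the jump leaves $e_1f_2$ or $f_1f_2$ as a single member of the chain. A terminal arrow from a third point may end on either factor. Subtracting $2\to1$, we get the $e$ and $f$ components of $[\psi_1,\psi_2]$ and of $[\psi_{1;\mu},\psi_2]+[\psi_1,\psi_{2;\mu}]$.

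(c) *The points are joined by a terminal arrow only.* Take it to be $1\to2$. If 1 is the head, the chain disappears and $e_{1\mu}X_{2;\mu}$ is left as an argument of $R$, as in the first line of (20). Otherwise 1 has a predecessor $i\ne2$. The link $i\to1$ then becomes a terminal arrow onto the merged point, which carries $f_{1\mu\nu}\psi_{2;\nu}$. Subtracting $2\to1$, we get the remaining terms of (21).

(d) *The points are joined by both.* The product $\omega_{12}\omega_{21}$ has the same limit in either order, so there is no jump. This agrees with (20), which has no arrow from the merged point to itself.

Each term of (21) has thus been produced once in each place where it can stand in (20). Hence $R'$ is a numerator.

**Removing a coupling.** These steps come first and are simpler. The background does not change, and $a=\delta\Phi=0$. In (20) the first line is absent, $\omega=\zeta$, and the head is the fixed point $z_h$ with vector $\epsilon_h$. The cases (a)–(d) apply as before, except that neither colliding point is the head. Since (17) is linear, it holds separately for each coefficient of the $\iota$'s. A term in which $h$ has already been deleted is carried over unchanged. This completes the proof of (18).

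**The last step.** When all legs have been removed, (16) reads $\partial^2\Phi=-\frac12[\![\Phi,\Phi]\!]$. By (19), the first-order term of $\Phi$ has the form $\sum_j\eta_jT_j\otimes Y_j\,e^{k_j\cdot x}$. Iteration gives a sum over binary trees $b$,

$$\Phi=\sum_b\Big(\prod_{j\in b}\eta_j\Big)\Big(\prod_{\nu\in b}\frac{-1}{k_\nu^2}\Big)\,T_b\otimes Y_b\;e^{k_b\cdot x},$$

where $T_b$ and $Y_b$ are the nested brackets. Insert this in (18). By (17), $R$ evaluated on nested brackets is the corresponding iterated pinch of $R(Y_1,z_1;\dots;Y_n,z_n)$.

It remains to identify this function. On first-order terms, the step for leg $j$ puts $e=2\epsilon_j$ at leg $j$, $f=2f_l$ at each later leg $l$, and $\nabla^l=k_l$. The first line of (20) is the case in which leg $j$ was used earlier. The steps for the couplings are read in the same way. This is precisely the recursion of Sec. 3, so the function is $K$.

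Finally, $P$ and the averages (6) are continuous when legs collide, so averaging commutes with pinching. Eq. (5) now gives (14).

We add three remarks. First, (14) is linear in $N$. Averaging $N$ over the $n!$ orders of the legs makes it Bose symmetric.

Second, external quarks or charged scalars end on vertices whose colour tensors are not invariant. One then uses $\zeta$ for every chain. The proof no longer needs invariance, and (14) holds in the gauge constructed above, which serves as well as any other for the S-matrix. The same change extends (13) to open charged lines.

Third, a purely gluonic amplitude requires the limit $p_v\to0$, in which trees with $n-1$ or $n$ legs become singular. These are the usual external bubbles and tadpoles. For them $P=O(p)$, so each coefficient of their expansion in $p$ is a finite sum of homogeneous functions of the $\alpha_r$. In a massless theory these are scaleless. They may then be dropped from both sides of (14) in dimensional regularization, as in [1].

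## 5. Other Integrations by Parts

The original rules leave the integration by parts to the user. We now justify that freedom for every skeleton without couplings. This includes the scalar, fermion and gluon determinants at one loop, with spin carried by the matrices $\Sigma$. For skeletons with couplings we claim (14) only for the functions $N$ constructed above.

Write $\omega_{ij}=\dot Z(z_i,z_j)$, $\ddot Z_{ij}=\partial_j\omega_{ij}=\ddot Z_{ji}$ and $U_i=U(z_i)$. The master formula [1, 2, 4] is the Wick expansion of $\prod_j[\epsilon_j\cdot\dot x(z_j)+2\Sigma(f_j)]e^{k_j\cdot x(z_j)}$, with propagator $2\delta_{\mu\nu}Z$ and sources $p_v$.

Say that $\omega_{ij}$, $U_i$ and $\Sigma(f_i)$ *occupy* leg $i$, and that $\ddot Z_{ij}$ occupies both $i$ and $j$. In the master formula each leg is occupied once. An *integration by parts* adds $\sum_i\partial_i(R_ie^P)$, where $R_i$ leaves $i$ free and occupies every other leg once. The symbols are treated as independent, and delta functions and boundary terms are ignored. The algorithms of [1, 8] are of this kind.

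Our $N$ arises in this way too. Contracting $e\cdot\dot x(z_i)$ with the orbital part of a leg $j$ not yet used gives

$$2\big[\ddot Z_{ij}\,e\cdot\epsilon_j+\omega_{ij}\,e\cdot k_j\;\epsilon_j\cdot\dot x\big]e^{k_j\cdot x}=2\omega_{ij}\;e\cdot f_j\cdot\dot x\;e^{k_j\cdot x}+2\,\partial_j\big(\omega_{ij}\,e\cdot\epsilon_j\,e^{k_j\cdot x}\big).\tag{23}$$

Dropping the last term at each step builds the chains (11). Any other result free of $\ddot Z$ therefore differs from $N$ by a function

$$Q=\sum_i\big(\partial_iR_i+R_i\,\partial_iP\big),\qquad\partial_iP=2k_i\cdot\Big(U_i+\sum_{j\ne i}\omega_{ij}k_j\Big),\tag{24}$$

which is itself free of $\ddot Z$. We show that the right side of (14) vanishes when $N$ is replaced by $Q$.

We first simplify the $R_i$. Regard a monomial as a differential form, with a factor $dz_i$ for each occupied leg. Then (24) reads $Q=(d+dP\wedge)R$. Each monomial defines a graph on the legs, with edges $\omega$ and $\ddot Z$, and $d$ preserves this graph.

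A connected component with $v$ legs has at least $v-1$ edges. It can therefore contain a free leg or a $\ddot Z$ only if it is a tree carrying no $U$ or $\Sigma$. It then has either one free leg or one $\ddot Z$, and all its other edges point towards that place. On such a component, $d$ is the incidence map from the vertices of a tree to its edges, which is onto.

By the Künneth formula, a closed form of positive degree in $\ddot Z$ is therefore exact. The part of $R$ of highest degree in $\ddot Z$ is closed, because $d$ raises this degree and $Q$ has degree zero. Subtracting forms $(d+dP\wedge)\beta$, which leaves $Q$ unchanged, we can remove $\ddot Z$ from $R$ altogether.

Now $dR=0$, and $R$ is a sum of terms of the form

$$R_i=\mathcal R\prod_{(uv)\in\tau}\omega^{(i)}_{uv}\quad(i\in\tau),\qquad R_i=0\quad(i\notin\tau).\tag{25}$$

Here $\tau$ is a tree on some of the legs, with arbitrarily oriented edges, and $\mathcal R$ depends only on the positions of the other legs. The factor $\omega^{(i)}_{uv}$ is $\omega_{uv}$ if $i$ lies on the $v$ side of the edge, and $-\omega_{vu}$ otherwise. These two choices agree when $u$ and $v$ coalesce.

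A pinch preserves the form (25). It contracts an edge of $\tau$, or acts on $\mathcal R$, or gives zero. For any forest we thus obtain functions $R_a(t)$, one for each tree $t_a$, with three properties:

- $\sum_a\partial_aR_a=0$.
- $R_a$ is continuous in $z_a$ at the skeleton vertices, since $z_a$ occurs only as the second argument of $\dot Z$.
- When $a$ and $b$ coalesce, $B=R_a-R_b$ has the same limit in either order.

In a pinch of $a$ and $b$, the terms $2k_a\cdot k_b(R_a\omega_{ab}+R_b\omega_{ba})$ of $\sum R\,\partial P$ jump by $2k_a\cdot k_b\,B$. Induction on the number of pinches gives

$$Q(t)\,e^P=\sum_a\partial_a\big(R_a(t)e^P\big)+\sum_\nu\big(k_\nu^2-k_{\nu'}^2-k_{\nu''}^2\big)B_\nu(t)\,e^P.\tag{26}$$

Here $\nu',\nu''$ are the two branches at $\nu$. The function $B_\nu$ is obtained by taking $B$ at $\nu$ and pinching everywhere else. Since $k_j^2=0$ for single legs, the last sum is $\sum_\nu k_\nu^2(B_\nu-B_{\pi(\nu)})e^P$. The branch point $\pi(\nu)$ is the next one towards the skeleton, and its term is absent if there is none.

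Insert (26) in (14). The total derivatives give boundary terms at the skeleton vertices, which cancel by colour conservation. They also give $c(\dots[a,b]\dots)\,B\,e^P$ wherever two trees meet. This cancels the term $k_\nu^2B_\nu$ of the forest in which $a$ and $b$ are joined at $\nu$, because that forest has the extra factor $-1/k_\nu^2$.

Each remaining term has $\nu=[a,b]$ inside some $\pi(\nu)=[[a,b],c]$. Before the later pinches, and with the order of coalescence shown in parentheses,

$$\begin{aligned}
B_\nu-B_{\pi(\nu)}&=(R_a-R_b)(abc-cab)-(R_a-R_c)(abc-bac)\\
&=(R_c-R_b)(abc)+(R_a-R_c)(bca)+(R_b-R_a)(cab).
\end{aligned}\tag{27}$$

The second line uses the third property above. It is invariant under cyclic permutations of $a,b,c$, and so are the propagators left after $k_\nu^2$ has cancelled. The three terms therefore add to zero by the Jacobi identity of the colour algebra. This completes the proof.

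## 6. An Example

Take the two-loop skeleton with three scalar lines running from one vertex to another, so that $\Delta=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$. For $z$ on line 1,

$$\dot Z(z,y)=\begin{cases}\frac12\,{\rm sgn}(y-z)+(z-y)(\alpha_2+\alpha_3)/\Delta,& y\text{ on line 1},\\[2pt] -\frac12+[z(\alpha_2+\alpha_3)+y\alpha_3]/\Delta,& y\text{ on line 2}.\end{cases}\tag{28}$$

The other cases follow by permutation. For two gluons put $V_1=U_1+\omega_{12}k_2$ and $V_2=U_2+\omega_{21}k_1$. The chains are $(1)(2)$ and $(1,2)$, so

$$N=4\,\epsilon_1\cdot U_1\;\epsilon_2\cdot V_2+4\,\omega_{12}\;\epsilon_1\cdot f_2\cdot V_2.\tag{29}$$

To compare with the Feynman rules, note that for $z_1\ne z_2$

$$Ne^P=\big[4\,\epsilon_1\cdot V_1\;\epsilon_2\cdot V_2+2\,\epsilon_1\cdot\epsilon_2\,\ddot Z_{12}\big]e^P-2\,\epsilon_1\cdot\epsilon_2\;\partial_2(\omega_{12}e^P).\tag{30}$$

The square bracket is the integrand of [4] for the diagrams without seagulls. The boundary terms of the total derivative cancel at the two vertices. At $z_2=z_1$ they leave the insertion $\epsilon_1\cdot\epsilon_2\{T_1,T_2\}$, which is the seagull $A^2$.

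Under the pinch, $\omega_{12}$ jumps by $1$, $\omega_{21}$ by $-1$, and their product not at all. Hence

$$N([1,2])=4\,J\cdot U,\qquad J=(\epsilon_1\cdot k_2)\epsilon_2-(\epsilon_2\cdot k_1)\epsilon_1-(\epsilon_1\cdot\epsilon_2)k_2.\tag{31}$$

In (14) this is the cubic vertex for the field $a=-2[T_1,T_2]J/k_{12}^2$, where $k_{12}=k_1+k_2$. Adding $\frac12(\epsilon_1\cdot\epsilon_2)k_{12}$ to $J$ gives the usual three-gluon current. The addition contributes a total derivative, which integrates to zero.

If the lines carry spin, the terms with $S\ne\emptyset$ add to the pinch the insertion

$$4\Sigma\big([f_1,f_2]+(\epsilon_1\cdot k_2)f_2-(\epsilon_2\cdot k_1)f_1\big)=4\Sigma\big(k_{12}\wedge J-k_1\cdot k_2\;\epsilon_1\wedge\epsilon_2\big),\tag{32}$$

where $(k\wedge\epsilon)_{\mu\nu}=k_\mu\epsilon_\nu-k_\nu\epsilon_\mu$. Multiplied by $-[T_1,T_2]/k_{12}^2$, this is the two-gluon part of $2\Sigma(F)$, commutator included.

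Finally consider the case excluded in [4], a leg next to a coupling. Take one scalar line of length $\alpha$, with $\epsilon_h\cdot D$ at its start and one on-shell leg. Using $\zeta$ for all chains, the polynomial in (12) is

$$2\,(\epsilon_h\cdot u)(\epsilon\cdot u)+2\,(1-z/\alpha)\;\epsilon_h\cdot f\cdot u.\tag{33}$$

It multiplies the free kernel and $E(z)=e^{k\cdot(x_{r^-}+2zu)}$. Since $\partial_zE=2k\cdot u\,E$, its integral against $E$ is

$$\int_0^\alpha dz\,\Big[2(\epsilon_h\cdot u)(\epsilon\cdot u)+2\Big(1-\frac z\alpha\Big)(\epsilon_h\cdot k)(\epsilon\cdot u)-\frac{\epsilon_h\cdot\epsilon}{\alpha}\Big]E(z)+\epsilon_h\cdot\epsilon\;E(0).\tag{34}$$

The first term is $\epsilon_h\cdot\partial$ acting on the one-leg kernel. The second is the contact term $\epsilon_h\cdot A$ at the vertex, as the Feynman rules require.
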